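# A GDA-independent lower bound on Pomeron–Odderon interference in the production of two $\pi^+\pi^-$ pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the production of two pion pairs in high energy photon collisions at large momentum transfer. Existing estimates of the Pomeron–Odderon charge asymmetry rest on models for the two-pion generalized distribution amplitudes (GDAs). We prove that at lowest order, for every GDA, the three-gluon amplitude is bounded from below by a multiple of the one-photon exchange amplitude. We determine the optimal constants to about one percent. An $S$-wave projected charge asymmetry then obeys an optimal lower bound containing only measurable quantities, and for $\alpha_s\ge0.39$ its sign is fixed by the $\pi\pi$ phase shifts.

## 1. Introduction

In perturbative QCD a rapidity gap is produced at lowest order by two gluons in a color singlet, the Pomeron, or by three gluons in a $C$-odd color singlet, the Odderon [1, 2]. The second exchange costs a power of $\alpha_s$ and is hard to see in cross sections. Brodsky, Rathsman and Merino [3] therefore proposed to look for its interference with the first, an idea later applied to pion pairs [4, 5]. Pire, Schwennsen, Szymanowski and Wallon [6, 7] considered the reaction

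$$\gamma\,\gamma\to(\pi^+\pi^-)\,(\pi^+\pi^-),\tag{1}$$

which is accessible in ultraperipheral collisions. They took the asymptotic shape for the GDAs, chose four models for the mass dependence, and integrated by Monte Carlo methods. The asymmetry was sizable but model dependent, and they concluded that the GDAs must be known before a measurement can be interpreted.

Here we remove the need for a GDA model. In the Born approximation of Refs. [6, 7], for pairs of equal mass in the elastic region, we find

$$\frac{\Sigma_S}{\sin2(\delta_0-\delta_1)}\;\ge\;6\left(\frac{c_\parallel\,\alpha_s^3}{15\,\alpha}-1\right)\sqrt{\sigma_{\mathbb P}\,\sigma_\gamma}\,,\qquad 1.91<c_\parallel<1.94 .\tag{2}$$

The quantity $\Sigma_S$ is a charge-odd angular moment of the cross section, and $\delta_{0,1}$ are $\pi\pi$ phase shifts. The Pomeron cross section $\sigma_{\mathbb P}$ is the leading contribution to the rate of (1). The $S$-wave photon exchange cross section $\sigma_\gamma$ is fixed by $\gamma^*\gamma\to\pi\pi$. The inequality holds for arbitrary shapes, normalizations and mass dependences of the $S$-, $P$- and $D$-wave GDAs, and it cannot be improved.

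The impact factors we use go back to Ginzburg, Panfil and Serbo [8] and to Ginzburg and Ivanov [9]. That the Odderon impact factor is a sum of one-gluon terms is also the basis of Ref. [10]. Photon exchange has been compared with the Odderon for given wave functions, for instance in Refs. [5, 11], and a shockwave calculation of pion pair production is under way [12]. We know of no earlier limit for (1) that holds for all GDAs.

## 2. Kinematics, Amplitudes and GDAs

We take massless quarks, $N_c=3$, exact isospin and $s\gg|t|\gg m^2,m'^2$, where $m,m'$ are the masses of the pairs. The first pair has transverse momentum $\vec p$, quark momentum fraction $z=1-\bar z$, and $\pi^+$ polar angle $\theta$ in its rest frame. Primes refer to the second pair. The amplitudes are [7]

$$\mathcal M_{\mathbb P}=-is\!\int\!\frac{d^2k_1\,J_{\mathbb P}J'_{\mathbb P}}{(2\pi)^2\vec k_1^2\vec k_2^2},\qquad
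\mathcal M_{\mathbb O}=-\frac{8\pi^2s}{3!}\!\int\!\frac{d^2k_1d^2k_2\,J_{\mathbb O}J'_{\mathbb O}}{(2\pi)^6\vec k_1^2\vec k_2^2\vec k_3^2},\qquad
\mathcal M_\gamma=\frac{s}{2t}J_\gamma J'_\gamma ,$$

where the gluon momenta add up to $\vec p$ and

$$J_{\mathbb P}=-\frac{ieg^2\delta^{ab}}{4N_c}\!\int\! dz\,(z-\bar z)\,\vec\varepsilon\cdot\vec Q_{\mathbb P}\,\Phi^{I=1},\qquad
J_{\mathbb O}=-\frac{ieg^3d^{abc}}{24N_c}\!\int\! dz\,(z-\bar z)\,\vec\varepsilon\cdot\vec Q_{\mathbb O}\,\Phi^{I=0},$$

$$J_\gamma=\frac{5e^2}{9}\,\frac{\vec\varepsilon\cdot\vec p}{\vec p^{\,2}}\,L,\qquad L=\int dz\,\frac{z-\bar z}{z\bar z}\,\Phi^{I=0}.\tag{3}$$

In $J_\gamma$ we use the charge factor $e_u^2+e_d^2=5/9$, where Ref. [7] prints $1/2$. The latter value would only multiply $\eta$ in (5) by $81/100$.

The integral $L$ is measurable, since the leading-order amplitude of $\gamma^*\gamma\to\pi\pi$ is $-g_T^{\mu\nu}\,5L/18$ [13]. We need it at $Q^2\sim|t|$. Belle has measured this process for neutral pions [14, 15].

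We write transverse vectors as complex numbers, with $p=1$. Then $\vec\varepsilon\cdot\vec Q$ equals ${\rm Re}\,Q$ for $\vec\varepsilon\parallel\vec p$ and $-{\rm Im}\,Q$ for $\vec\varepsilon\perp\vec p$, with

$$Q_{\mathbb P}=\frac1{k_1-z}+\frac1{k_2-z}+\frac1z-\frac1{\bar z},\qquad
Q_{\mathbb O}=\frac1{z\bar z}+\sum_{i=1}^3f_z(k_i),\qquad f_z(k)=\frac1{k-z}+\frac1{k-\bar z}.$$

By reflection symmetry both photons must have the same linear polarization $\lambda=\parallel,\perp$. We set

$$x=2z-1,\qquad y=\ln\frac z{\bar z},\qquad \rho(x)\,dx=\frac{z-\bar z}{z\bar z}\,\Phi\,dz .\tag{4}$$

The function $\rho$ is odd for $I=1$. It is even for $I=0$, and then $L=\int\rho\,dx$. We show below that

$$\mathcal M_\lambda=\frac{8\pi e^2\alpha_s^2s}{9t^2}\Big\{i\mathcal P_\lambda+\kappa\big(\mathcal O_\lambda-\eta\,\delta_{\lambda\parallel}LL'\big)\Big\},\qquad\kappa=\frac{5\alpha_s}{108},\quad\eta=\frac{15\alpha}{\alpha_s^3}.\tag{5}$$

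Here $\mathcal P_{\parallel,\perp}=\frac12(\mathcal P_+\pm\mathcal P_-)$ and $\mathcal O_{\parallel,\perp}=\frac12(\mathcal O_+\pm\mathcal O_-)$, with

$$\mathcal P_+=-\!\iint\!\rho\rho'\ln(x-x')^2,\qquad\mathcal P_-=-\!\iint\!\rho\rho'\,C\,(y-y'),\qquad\mathcal O_\pm=\iint\!\rho\rho'K_\pm ,\tag{6}$$

$$K_+=\Lambda\Lambda',\qquad K_-=C\,(y\Lambda'-y'\Lambda),\tag{7}$$

$$\Lambda=\ln\frac{(x-x')^2}{1-x^2},\qquad\Lambda'=\ln\frac{(x-x')^2}{1-x'^2},\qquad C=\frac{1-xx'}{x-x'}=\coth\frac{y-y'}2 .$$

### Two integrals

Let $\ell_a=\ln|a|^2$. Over a large disc of radius $R$,

$$\int\frac{d^2k}{(k-a)(k^*-c^*)}=\pi(\ell_R-\ell_{a-c}),\tag{8}$$

and, for real $a,b,c$,

$$\int\frac{d^2k\;\ell_{k-b}}{(k-a)(k^*-c)}=\frac\pi2\Big[\ell_R^2+\ell_{a-b}\ell_{c-b}-(\ell_{a-b}+\ell_{c-b})\,\ell_{a-c}\Big].\tag{9}$$

The cases $a=b$ and $c=b$ of (9) are obtained as limits.

Equation (8) follows by azimuthal integration around $c$. For (9), shift $b$ to zero and let $|a|\ge|c|$. The azimuthal integral is $2\pi/(|k|^2-ac)$ for $|k|>|a|$, minus this expression for $|k|<|c|$, and zero in between. Mapping the inner region by $|k|^2\to(ac)^2/|k|^2$ leaves

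$$\pi\int_{a^2}^{R^2}dr\left[\frac{\ln r}r+(\ell_a+\ell_c)\Big(\frac1{r-ac}-\frac1r\Big)\right],$$

which gives (9). We also need the identity

$$\frac1{k-c}+\frac1{q-k-c}+\frac1c-\frac1{q-c}=\frac{k(q-k)}{c(q-c)}\left[\frac1{k-c}-\frac1{k-q+c}\right].\tag{10}$$

### Two gluons

The factor $Q_{\mathbb P}$ is (10) with $q=1$ and $c=z$. Multiply the integrals over $d^2k_1/|k_1k_2|^2$ by $z\bar zz'\bar z'$. By (8), the product $Q_{\mathbb P}Q_{\mathbb P}'^*$ then gives $2\pi(\ell_{z-\bar z'}-\ell_{z-z'})$.

For $Q_{\mathbb P}Q'_{\mathbb P}$ we use

$$\frac{k(1-k)}{(k-a)(k-b)}=-1+\frac1{a-b}\left[\frac{a(1-a)}{k-a}-\frac{b(1-b)}{k-b}\right].$$

The result is $-\pi[C(y-y')-xy-x'y']$, antisymmetrized in $x$ and in $x'$ (four terms). Integration with odd $\rho,\rho'$ turns the two expressions into $4\pi\mathcal P_+$ and $4\pi\mathcal P_-$.

### Three gluons

At fixed $k_1=k$, the factor $Q'_{\mathbb O}$ is the sum of (10) over $c=z',\bar z'$, with $q=1-k$ and variable $k_2$. Equation (8) gives

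$$T(k)=\int\frac{d^2k_2\,Q'_{\mathbb O}}{|k_2k_3|^2}=\frac{2\pi}{1-k^*}\sum_{b=z',\bar z'}\frac{\ell_{k-b}-\ell_{1-b}}{(1-b)(b-k)} .$$

Since $\sum_ik_i=1$, the other impact factor satisfies $z\bar z\,Q_{\mathbb O}=\sum_ik_i(1-k_i)f_z(k_i)$. By Bose symmetry the remaining integral is therefore $3\int d^2k\,(1-k)f_z(k)\,T(k)/k^*$, or the same with $T^*$. Define

$$X(a,b,c)=\int\frac{d^2k\,(\ell_{k-b}-\ell_{1-b})}{(k-a)(k^*-c)},\qquad W(a,b)=X(a,b,0)-X(a,b,1).$$

With $d\mu=d^2k_1d^2k_2/|k_1k_2k_3|^2$, partial fractions give

$$z\bar zz'\bar z'\!\int\! d\mu\,Q_{\mathbb O}Q_{\mathbb O}'^*=6\pi\sum_{a,b}\big[X(a,b,0)-X(a,b,b)\big],$$

$$z\bar zz'\bar z'\!\int\! d\mu\,Q_{\mathbb O}Q'_{\mathbb O}=6\pi\sum_{a,b}\frac{b(1-a)W(a,b)-b(1-b)W(b,b)}{b-a},$$

where $a=z,\bar z$ and $b=z',\bar z'$. From (8) and (9),

$$X(a,b,0)-X(a,b,b)=\frac\pi2\Big[\ell_{a-b}^2+\ell_{a-b}(\ell_b-\ell_a-2\ell_{1-b})+\ell_a(2\ell_{1-b}-\ell_b)\Big],$$

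$$W(z,z')=-\pi\,(y\Lambda'-y'\Lambda+2yy').$$

In the second sum the terms $W(b,b)$ and $yy'$ cancel. The two sums equal $6\pi^2[K_\pm(x,x')+K_\pm(x,-x')]$, and integration with even $\rho,\rho'$ gives $12\pi^2\mathcal O_\pm$. Inserting $\delta^{ab}\delta^{ab}=8$ and $d^{abc}d^{abc}=40/3$ yields (5).

## 3. Bounds on the Amplitudes

In this section $\rho'=\rho$ is real. We put $x=\cos u$ and $\rho\,dx=h(u)\,du/\pi$, and admit every $h\in L^p(0,\pi)$ with some $p>1$. This includes all GDAs bounded by a constant times a positive power of $z\bar z$. We shall prove

$$0\le\mathcal P_\perp\le\mathcal P_\parallel,\qquad\mathcal O_\parallel\ge c_\parallel L^2,\qquad\mathcal O_+\ge c_+L^2,\tag{11}$$

where the best possible constants satisfy

$$1.91<c_\parallel<1.94,\qquad6.21<c_+<6.25 .\tag{12}$$

All kernels in (6) have only logarithmic singularities, so the forms are continuous in $L^p$. It therefore suffices to treat trigonometric polynomials $h$. By the same continuity, requiring the GDA to be smooth does not change the best constants.

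### The Pomeron

Let $E(v)=\ln\big(4\sinh^2\frac v2\big)$, so that $E'=\coth\frac v2$. Euler's beta integral gives, for $-\frac12<a<0$,

$$\int dv\,e^{i\nu v+aE(v)}=-\frac2\pi\,\Gamma(1+2a)\sin(\pi a)\cosh(\pi\nu)\,|\Gamma(i\nu-a)|^2 .$$

We expand in $a$ and use the rule that $vf'(v)$ has Fourier transform $-(\nu\hat f)'$. For $\nu\neq0$ this yields the transforms

$$E\to-\frac{2\pi\coth\pi\nu}\nu,\qquad vE'\to-\frac{2\pi^2}{\sinh^2\pi\nu},\qquad vEE'\to-4\pi\,(S\coth\pi\nu)',\tag{13}$$

where

$$S(\nu)={\rm Re}\,\psi(1+i\nu)-\psi(1)=\sum_{n\ge1}\frac{\nu^2}{n(n^2+\nu^2)} .$$

We apply (13) only when $\int\rho\,dx=0$, and its last entry only to even $\rho$. Terms supported at $\nu=0$ then do not contribute. Moreover $\ln(x-x')^2$ may be replaced by $E(y-y')$, since the difference is a sum of functions of one variable.

With $\hat\rho(\nu)=\int\rho\,e^{i\nu y}dx$ we obtain

$$\mathcal P_+=\int d\nu\,|\hat\rho|^2\,\frac{\coth\pi\nu}\nu,\qquad\mathcal P_-=\int d\nu\,|\hat\rho|^2\,\frac{\coth\pi\nu}\nu\,\frac{2\pi\nu}{\sinh2\pi\nu}.$$

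Hence $0\le\mathcal P_-\le\mathcal P_+$, which is the first statement of (11). Stretching a given profile in $y$ concentrates $\hat\rho$ at $\nu=0$, so $\mathcal P_\perp/\mathcal P_\parallel$ can be arbitrarily small.

### The Odderon in the Chebyshev basis

We write $h=\sum_jh_j\cos ju$, so that $L=h_0$ and $\mathcal O_\pm=\sum K^\pm_{jk}h_jh_k$. The indices $j,k\ge0$ are even, and $H_j$ denotes a harmonic number. Let

$$\chi(u)=\ln|1-e^{iu}|^2=-\sum_{n\ne0}\frac{e^{inu}}{|n|},\qquad\Lambda_0=\chi(u-u')+\chi(u+u')=\ln4(x-x')^2 .$$

Then $\Lambda=\Lambda_0-\chi(2u)$ and $\Lambda'=\Lambda_0-\chi(2u')$. Multiplying the Fourier series gives the matrix elements of $\Lambda_0^2$ and of multiplication by $\chi(2u)$. For $j\ne k$ they are

$$(\Lambda_0^2)_{jk}=\frac8{|j^2-k^2|},\qquad\mu_{jk}=\int_0^\pi\frac{du}\pi\,\chi(2u)\cos ju\cos ku=-\frac{2\max(j,k)}{|j^2-k^2|}.$$

On the diagonal, for $k>0$, we have $(\Lambda_0^2)_{kk}=4H_k/k-2/k^2$ and $\mu_{kk}=-1/(2k)$. Also $(\Lambda_0^2)_{00}=2\pi^2/3$ and $\mu_{00}=0$.

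The kernel $\Lambda_0$ maps $\cos ku$ to $-(2/k)\cos ku$ and annihilates constants. Expanding $\Lambda\Lambda'$ therefore gives

$$K^+_{00}=\frac{2\pi^2}3,\qquad K^+_{jj}=\frac{4H_j}j\quad(j>0),\qquad K^+_{jk}=\frac4{j(j+k)}\quad(j>k).\tag{14}$$

For $K^-$ we need the principal value $Y_k(u)=\int(du'/\pi)\cos ku'\,C\Lambda'$. We use three elementary facts:

$$C=x+\frac{1-x^2}{x-x'},\qquad\frac{\Lambda_0}{x-x'}=\frac14\,\partial_x\Lambda_0^2,\qquad{\rm PV}\!\int_0^\pi\frac{du'}\pi\,\frac{\cos ju'}{x-x'}=-\frac{\sin ju}{\sin u}.$$

They give $Y_0=0$ and, for $k>0$,

$$Y_k=\frac2k\cos u\,(1-\cos ku)+\sin u\sum_{j>0}\Big[\frac j2(\Lambda_0^2)_{jk}+2\mu_{jk}\Big]\sin ju .$$

The bracket equals $-4/(j+k)$ for $j<k$, equals $2H_{k-1}$ for $j=k$, and vanishes for $j>k$. Thus

$$Y_k=\sum_{n<k,\ n\ \rm odd}\frac{4\cos nu}{(n+k)^2-1}+H_{k-1}\cos(k-1)u-H_k\cos(k+1)u .\tag{15}$$

Write this as $\sum_nY_{nk}\cos nu$. Since $y=4\sum_{n\ \rm odd}\cos(nu)/n$, we find

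$$K^-_{jk}=Z_{jk}+Z_{kj},\qquad Z_{jk}=\sum_nY_{nk}\left(\frac1{|n-j|}+\frac1{n+j}\right).\tag{16}$$

In particular, the matrix $G=K^++K^-$ of $2\mathcal O_\parallel$ begins with

$$G_{00}=\frac{2\pi^2}3,\quad G_{02}=3,\quad G_{04}=\frac{37}{36},\quad G_{22}=\frac{17}5,\quad G_{24}=\frac{493}{630},\quad G_{44}=\frac{7607}{3780}.\tag{17}$$

### GDAs with $L=0$

A truncation of these matrices gives only upper limits on $c_\parallel$ and $c_+$. For lower limits we must control all modes at once. We show that, if $h_0=0$,

$$\mathcal O_+\ge\sum_{j\ge2}d_j^+h_j^2,\qquad2\mathcal O_\parallel\ge\sum_{j\ge2}d_jh_j^2,\tag{18}$$

$$d_j^+=\frac{4H_j}j-\frac2{j^2},\qquad d_j=d_j^+-\frac{289}{144\,j}.$$

All $d_j$ are positive, and $jd_j$ and $jd_j^+$ increase with $j$.

The matrices $1/\max(j,k)$ and $1/(j+k)$ are Gram matrices, of step functions and of exponentials respectively. By Schur's theorem their entrywise product is positive semidefinite. Subtracting four times this product from (14) leaves the diagonal matrix $d_j^+$, which proves the first inequality.

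For the second we must show $\mathcal O_-\ge-\frac{289}{144}D$, where

$$D=\sum_{j\ge2}\frac{h_j^2}j=-\iint\rho\rho'E(y-y').$$

With $v=y-y'$ and $V(y)=y\ln\big(4\cosh^2\frac y2\big)$, the kernel (7) splits as

$$K_-=vE(v)E'(v)-\coth\frac v2\,\big[V(y)-V(y')\big].\tag{19}$$

Consider the first term. For $\nu>0$ a telescoping sum gives

$$\nu S'(\nu)=\sum_{n\ge1}\frac{2n\nu^2}{(n^2+\nu^2)^2}\le\sum_{n\ge1}\left[\frac{\nu^2}{\nu^2+n(n-1)}-\frac{\nu^2}{\nu^2+n(n+1)}\right]=1 .$$

As $S\ge0$ and $\coth\pi\nu$ decreases, the last transform in (13) is at least twice the first. The first term of (19) therefore contributes at least $-2D$.

For the second term, integrate $V(\tau)/\big(4\sinh^2\frac{\tau-y}2\big)$ around the strip $|{\rm Im}\,\tau|<\pi$. On its boundary ${\rm Im}\,V(\tau\pm i\pi)=\pm2\pi U(\tau)$, so that

$$V'(y)=\frac12\int\frac{U(\tau)\,d\tau}{\cosh^2\frac{\tau-y}2},\qquad U(\tau)=\ln\big(e^{|\tau|}-1\big).$$

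We combine this with the addition formula

$$\tanh\tfrac{\tau-y}2\,\tanh\tfrac{\tau-y'}2=1+\coth\tfrac v2\,\big[\tanh\tfrac{\tau-y}2-\tanh\tfrac{\tau-y'}2\big]$$

and with $\int\rho\,dx=0$. The second term of (19) then contributes exactly $\int UF^2d\tau$, where

$$F(\tau)=\int\rho\,\tanh\frac{\tau-y}2\,dx=-\frac{1-\xi^2}2\sum_{j\ge2}h_j\,\xi^{j-1},\qquad\xi=\tanh\frac\tau4 .$$

The Cauchy–Schwarz inequality gives $F^2\le\frac18D\tanh^2\frac\tau2\le D\tau^2/32$. Since $U\ge\ln|\tau|$,

$$\int UF^2d\tau\ge\frac D{32}\int_{-1}^1\tau^2\ln|\tau|\,d\tau=-\frac D{144}.$$

This proves (18), and with it (11) for $L=0$.

### The optimal constants

Now normalize to $L=1$ and choose a trial vector $\tilde h$ with $\tilde h_0=1$. Let $r_j=\sum_kG_{jk}\tilde h_k$. Applying (18) to $h-\tilde h$ and completing the square gives

$$\tilde h^TG\tilde h-\sum_{j\ge2}\frac{r_j^2}{d_j}\;\le\;2c_\parallel\;\le\;\tilde h^TG\tilde h .\tag{20}$$

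The same holds for $c_+$, with $K^+$ and $d_j^+$.

For $c_+$ we take $\tilde h=1-\frac13\cos2u$. The upper limit is $\frac{2\pi^2}3-\frac13=6.2464\ldots$. From (14), $r_2=0$, while $0<r_j\le28/(9j^2)$ and $jd_j^+\ge47/6$ for $j\ge4$. The sum in (20) is thus at most $(28/9)^2(6/47)(\zeta(3)-1)/8<0.032$, and $c_+>6.21$.

For $c_\parallel$ we take $\tilde h=1-\frac56\cos2u-\frac16\cos4u$. Equation (17) gives $\tilde h^TG\tilde h=3.8715\ldots$, as well as $r_2$ and $r_4$. For $j\ge6$, Eqs. (14)–(16) give

$$\begin{aligned}r_j={}&\frac4{3j^2}\left[\frac5{j+2}+\frac2{j+4}\right]+\frac{2j}{j^2-1}\left[\frac{67}{9(j^2-9)}+\frac{25}{3(j^2-25)}\right]\\&+\sum_{n<j,\ n\ \rm odd}\frac{4\,\omega_n}{(n+j)^2-1}+\big(H_{j-1}\omega_{j-1}-H_j\omega_{j+1}\big).\end{aligned}\tag{21}$$

Here $\omega_n=\sum_k\tilde h_k\big(\frac1{|n-k|}+\frac1{n+k}\big)$, that is,

$$\omega_1=\frac45,\qquad\omega_3=-\frac{11}{21},\qquad\omega_n=-\frac1{3n}\left[\frac{20}{n^2-4}+\frac{16}{n^2-16}\right]\quad(n\ge5).$$

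The first residuals are:

| $j$ | 2 | 4 | 6 | 8 |
|---|---|---|---|---|
| $r_j$ | 0.0362 | 0.0403 | 0.1121 | 0.0561 |
| $d_j$ | 1.497 | 1.457 | 1.243 | 1.077 |

They contribute less than $0.0151$ to the sum in (20).

For $j\ge10$ we bound the four terms of $j^2r_j$ separately.

- The first two are positive and decreasing, and are below $0.75$ and $3.90$.
- The third lies between $0$ and $4\omega_1=3.2$. Indeed $\omega_1$ is the only positive $\omega_n$, the coefficients decrease with $n$, and $\sum_n\omega_n=0$. The last equality holds because a shift of $n$ shows that $\sum_{n\ \rm odd}\big(\frac1{|n-k|}+\frac1{n+k}-\frac2n\big)=0$, and $\sum_k\tilde h_k=0$.
- The fourth is negative, because $n^3|\omega_n|$ decreases for $n\ge5$. It exceeds $-5.81$, because $|\omega_n|\le12/[n(n^2-16)]$ and the resulting bound is worst at $j=10$.

Hence $|r_j|\le8/j^2$. With $jd_j>9.5$, the modes $j\ge10$ contribute less than $0.0206$. We conclude that $3.835<2c_\parallel<3.872$, which completes the proof of (11) and (12).

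For orientation, direct integration with the asymptotic shapes $\rho\propto x^2$ and $\rho\propto x$ of Refs. [6, 7] gives $\mathcal O_+/L^2\simeq8.58$, $\mathcal O_\parallel/L^2\simeq4.22$ and $\mathcal P_\perp/\mathcal P_\parallel\simeq0.37$. No GDA can lower the first two ratios below 72% and 45% of these values.

## 4. Charge Asymmetries

As in Refs. [6, 7] we keep the $S$-, $P$- and $D$-waves. Below the inelastic threshold, in practice $m<2m_K$, Watson's theorem fixes their phases [16, 13]:

$$\Phi^{I=1}=e^{i\delta_1}\phi_1(z,m)\cos\theta,\qquad\Phi^{I=0}=e^{i\delta_0}\phi_0(z,m)+e^{i\delta_2}\phi_2(z,m)P_2(\cos\theta).$$

The real functions $\phi_l$ are left arbitrary, apart from their symmetry under $z\leftrightarrow\bar z$.

The asymmetry of Ref. [6], with weight $\cos\theta\cos\theta'$, has no definite sign. It selects the combination $e^{i\delta_0}\phi_0+\frac25e^{i\delta_2}\phi_2$, whose phase depends on the unknown ratio of the two waves. We therefore use

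$$\Sigma_S=\int w(\cos\theta)\,w(\cos\theta')\,d\sigma,\qquad w(c)=10c-\frac{35}3c^3,\tag{22}$$

at fixed $t,m,m'$. The corresponding asymmetry is $A_S=\Sigma_S/\sigma$. The weight is odd, and its angular averages are $\langle wc\rangle=1$ and $\langle wcP_2\rangle=0$. Only the interference of the $P$- and $S$-waves survives.

From now on $\mathcal P_\lambda$ is evaluated with $\phi_1$, and $\mathcal O_\lambda$ and $L$ with $\phi_0$. Let $\Delta=\delta_0-\delta_1$, and let $\mathcal N>0$ collect the flux, the phase space and the prefactor of (5). For unpolarized photons,

$$\Sigma_S=2\mathcal N\kappa\,\sin(\Delta+\Delta')\,\mathcal I,\qquad\mathcal I=\mathcal P_\parallel(\mathcal O_\parallel-\eta LL')+\mathcal P_\perp\mathcal O_\perp ,\tag{23}$$

$$\sigma_{\mathbb P}=\frac{\mathcal N}9\big(\mathcal P_\parallel^2+\mathcal P_\perp^2\big),\qquad\sigma_\gamma=\mathcal N\kappa^2\eta^2L^2L'^2 .\tag{24}$$

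We rearrange $\mathcal I$ as

$$\begin{aligned}\mathcal I={}&\big[(c_\parallel-\eta)\mathcal P_\parallel+(c_+-c_\parallel)\mathcal P_\perp\big]LL'\\&+\mathcal P_-\,(\mathcal O_\parallel-c_\parallel LL')+\mathcal P_\perp(\mathcal O_+-c_+LL').\end{aligned}\tag{25}$$

For $m=m'$ the second line is nonnegative by (11). Since $c_+>2c_\parallel$,

$$\mathcal I\ge\big[c_\parallel(\mathcal P_\parallel+\mathcal P_\perp)-\eta\mathcal P_\parallel\big]L^2\ge(c_\parallel-\eta)\sqrt{\mathcal P_\parallel^2+\mathcal P_\perp^2}\;L^2 .$$

Together with (23) and (24), this is the bound (2), valid for any $\alpha_s$ wherever $\sin2\Delta\ne0$.

The bound is optimal. Equality is approached by taking $\phi_0$ close to the infimum that defines $c_\parallel$, and then $\phi_1$ with $\mathcal P_\perp/\mathcal P_\parallel\to0$.

For $\alpha_s\ge0.39$ one has $c_\parallel>\eta$. No GDA can then make photon exchange cancel the Odderon, and $A_S$ has the sign of $\sin2(\delta_0-\delta_1)$. Photon exchange alone would give the opposite sign. With the known phase shifts [17], $A_S$ is positive up to the crossing of $\delta_0$ and $\delta_1$ near the $\rho$ mass, and negative just above it.

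For $\alpha_s=0.5$ we have $\eta\simeq0.876$, and

$$|A_S|\ge7\,|\sin2(\delta_0-\delta_1)|\,\frac{\sqrt{\sigma_{\mathbb P}\sigma_\gamma}}\sigma .$$

If $\mathcal P_\perp/\mathcal P_\parallel$ is measured with linearly polarized photons, the first line of (25) gives a stronger limit. For the ratio $0.37$ the coefficient 7 rises above 16. The asymptotic shapes would give about 32.

The restriction to $m=m'$ can be lifted. By (11), each of the four factors in the second line of (25) is a positive semidefinite kernel in $(m,m')$. By Schur's theorem the same is true of their products. For every real function $b(m)$, therefore,

$$\iint dm\,dm'\,b\,b'\,\mathcal I\;\ge\;\iint dm\,dm'\,b\,b'\,\big[(c_\parallel-\eta)\mathcal P_\parallel+(c_+-c_\parallel)\mathcal P_\perp\big]LL' ,\tag{26}$$

and the right-hand side is nonnegative for $\eta\le c_\parallel$. By (23), the left-hand side is a weighted event sum in any mass bin where $\sin(\Delta+\Delta')$ has no zero.

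Finally, the Pomeron does not contribute when both pairs are $\pi^0\pi^0$. At $m=m'$ the $S$-wave cross section is proportional to

$$(\mathcal O_\parallel-\eta L^2)^2+\mathcal O_\perp^2\ge\tfrac12(\mathcal O_+-\eta L^2)^2 .$$

For $\eta\le c_+$ it is thus at least $\frac12(c_+/\eta-1)^2$ times the pure photon exchange cross section. This factor exceeds 18 at $\alpha_s=0.5$.

## 5. Conclusion

We have replaced the model estimates of Pomeron–Odderon interference in reaction (1) by an optimal inequality valid for all GDAs. The three-gluon amplitude dominates the square of the integral measured in $\gamma^*\gamma\to\pi\pi$. The projected charge asymmetry is consequently bounded from below in terms of that measurement, the Pomeron cross section and the $\pi\pi$ phase shifts. A result below this bound could not be attributed to the choice of GDA.

Our statements hold in the approximation of Refs. [6, 7], namely at leading twist and lowest order in $\alpha_s$ for each exchange. The amplitude bounds (11) apply to every partial wave, whereas the projection (22) neglects waves with $l\ge3$. We have not included power corrections, BFKL and BKP evolution, or radiative corrections to the relative phase of the two exchanges. The last of these will matter most near the zeros of $\sin2(\delta_0-\delta_1)$.
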